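\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\providecommand{\Mp}{M_{\mathrm{Pl}}}
\providecommand{\MM}{M_{\mathrm{M}}}
\providecommand{\mM}{m_{\mathrm{M}}}
\providecommand{\MV}{M_{\mathrm{V}}}
\providecommand{\Md}{M_{\mathrm{dr}}}
\providecommand{\mD}{m_{\mathrm{D}}}
\providecommand{\Tcon}{T_{\mathrm{con}}}
\providecommand{\GeV}{\mathrm{GeV}}
\providecommand{\bs}[1]{\boldsymbol{#1}}

\title{Noninflationary solution to the monopole problem from plasma drag at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The magnetic monopoles of Grand Unified Theories overclose the Universe if they form after inflation. It has been proposed that a time-dependent gauge kinetic term $I^2FF$ can remove them by turning them temporarily into global defects. For a monopole mass of $10^{17}~\GeV$, this requires reducing the gauge coupling by a factor $I\gtrsim10^{14}$. Here, we show that a much milder reduction is sufficient, with no global phase. The Coulomb force between monopoles grows as $I^2$, while the plasma drag does not. As long as the monopole mass stays below about $10^{18}~\GeV$, annihilation therefore drives the number density to a value that depends only on the Debye mass and the Hubble rate, and falls as $I^{-2}$. If the Higgs kinetic term is rescaled so that the monopole mass is constant, $I\simeq3\times10^4$ down to the TeV scale solves the problem for $10^{17}~\GeV$ monopoles, without entropy production. We also give a scalar-field model in which $I\simeq120$, together with the entropy released by the same field, solves it for $10^{16}~\GeV$ monopoles with the Higgs sector unchanged. This model predicts a flux close to the present limits.
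}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

Magnetic monopoles explain why electric charge is quantized \cite{Dirac}, and they appear as solitons when a simple gauge group breaks to a subgroup with a $U(1)$ factor \cite{tHooft,Polyakov}. Any Grand Unified Theory (GUT) that undergoes a phase transition in the early Universe thus produces them, with at least about one per Hubble volume \cite{Kibble} and usually many more \cite{Zurek}. Monopoles and antimonopoles then drift toward each other through the plasma and annihilate. Zeldovich and Khlopov \cite{ZK} and Preskill \cite{Preskill} found that this process is far too slow: for GUT masses, the survivors exceed the critical density by many orders of magnitude.

The usual remedy is inflation after the transition \cite{Guth}. Other proposals include a temporary superconducting phase \cite{LP,HY}, symmetry nonrestoration \cite{DMS}, sweeping by domain walls \cite{DLV}, capture by black holes \cite{SF}, and dilution by decaying moduli \cite{BM}. Perri \cite{Perri} recently suggested a solution that leaves the pattern of symmetry breaking untouched. The gauge kinetic term is multiplied by a time-dependent function $I^2$, so that the gauge coupling is $e/I$. If $I$ is so large that the monopole core exceeds the Hubble radius, monopoles behave as global defects and annihilate down to a few per Hubble volume \cite{BR}. The price is the size of $I$, which must still be above $10^{14}$ at the end of the global phase for a monopole mass of $10^{17}~\GeV$. The function $I$ is also prescribed by hand. Moreover, recent simulations find that the number of global monopoles per Hubble volume grows with time \cite{NY}, which would raise the required $I$ further.

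In this work, we show that $I^2FF$ theories solve the monopole problem at far smaller $I$, in a regime where the monopoles are always local. The drag on a monopole depends on the product of electric and magnetic charges, which is fixed by Dirac quantization. The attraction between monopoles is instead proportional to $I^2$. We compute the resulting abundance and find the upper limit on the monopole mass, during the weakly coupled era, below which the mechanism operates. The required $I$ is smaller than in \cite{Perri} by six to seven orders of magnitude in the same Lagrangian and cosmology, for masses between $10^{14}$ and $5\times10^{14}~\GeV$. It is smaller by about nine to thirteen orders for heavier monopoles, up to Planck-scale symmetry breaking, if the Higgs kinetic term also depends on $I$. We then construct a model in which $I$ follows from the motion of a scalar field.

The capture process that we use is the one of \cite{ZK,Preskill}. Its efficiency at small \emph{constant} coupling has been noted for monopoles of hidden sectors \cite{Brummer1,Brummer2,LMW}, an option that is closed to GUT monopoles because their present coupling is measured. Gauge couplings controlled by a scalar field have been studied for other purposes \cite{Ratra,deLima}, and the entropy dilution that occurs in our scalar model is that of \cite{BM}. Our contribution is to apply the capture process during a transient era of weak coupling, and to determine when this removes GUT monopoles. The computation is done in kinetic theory, at leading order in a Coulomb logarithm, and keeps only the abelian field of the monopole. The abundances are accordingly uncertain by factors of order one, and the required $I$ by their square root.

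This paper is organized as follows. Section~\ref{sec:theory} introduces the theories and the annihilation rate. Section~\ref{sec:solution} contains the relic abundance, its range of applicability, and the scalar model, and Section~\ref{sec:conclusion} our conclusions. We derive the drag in Appendix~\ref{app:drag}, bound the effects of inhomogeneities and bound pairs in Appendix~\ref{app:corr}, and check the backreaction on the scalar in Appendix~\ref{app:back}. We work in a flat FRW background with signature $(+---)$, in natural Heaviside--Lorentz units, and $\Mp=2.435\times10^{18}~\GeV$. During radiation domination we write $H=\kappa T^2/\Mp$ and $s=4\kappa^2T^3$, where $\kappa=(\pi^2g_*/90)^{1/2}=3.42$ for $g_*=106.75$.

\section[Local monopoles and $I^2FF$ theories in a plasma]{Local monopoles and $\mathbf{I^2FF}$ theories in a plasma}
\label{sec:theory}

In this section, we collect the properties of the monopole at $I\neq1$ and recall the abundance left by a global phase. We then obtain the annihilation rate of local monopoles.

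\subsection[$I^2FF$ theories and the monopole solution]{$\mathbf{I^2FF}$ theories and the monopole solution}

As a prototype of the symmetry-breaking sector, we take an $SO(3)$ theory with a Higgs triplet,
\begin{equation}
\label{eq:lag}
 \frac{\mathcal L}{\sqrt{-g}}=-\frac{I^2}{4}F^a_{\mu\nu}F^{a\mu\nu}
 +\frac{I^{2(q-1)}}{2}(D_\mu\phi)^a(D^\mu\phi)^a-U(\phi,I)+\mathcal L_{\rm matter}.
\end{equation}
The potential $U$ is minimized at $\phi^a\phi^a=v^2$, the Lagrangian of the light matter fields does not contain $I$, and $I=1$ today. The minimal and dilatonic couplings of \cite{Perri} have $q=1$ and $q=2$. We also consider smaller $q$. For instance, $q=0$ arises if a modulus multiplies the gauge kinetic term and divides the Higgs kinetic term.

In terms of canonical fields, the gauge coupling is $\tilde e=e/I$ and the expectation value is $\tilde v=I^{q-1}v$. The monopole and vector boson masses are then
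\begin{equation}
\label{eq:masses}
 \MM=\frac{4\pi\tilde v}{\tilde e}=\mM I^q,\qquad
 \MV=\tilde e\tilde v=\frac{\alpha\MM}{I^2},
\end{equation}
where $\mM=4\pi v/e$ is the present monopole mass and $\alpha=e^2/4\pi$. The core radius is $1/\MV$. The form of $U$ affects $\MM$ only by a factor between 1 and 1.79 \cite{KZ}, which we drop.

For the numerical values, we identify the unbroken $U(1)$ with hypercharge, normalized as in $SU(5)$. We set $\alpha=1/40$ and $e_Y^2=3e^2/5$. The magnetic charge and the Debye mass of the Standard Model plasma are
\begin{equation}
\label{eq:gmd}
 \tilde g=\frac{2\pi I}{e_Y},\qquad
 \mD^2=\frac{c_{\rm D}T^2}{I^2},\qquad c_{\rm D}=\frac{11}{6}e_Y^2=0.346 .
\end{equation}
We assume that all Standard Model species are thermally populated. They need not interact quickly, since free streaming preserves a massless thermal distribution.

Let $Y$ be the number of monopoles plus antimonopoles per unit entropy. Their present density is
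\begin{equation}
\label{eq:OmegaY}
 \Omega_{\rm M}h^2=2.74\times10^8\,\frac{\mM}{\GeV}\,Y ,
\end{equation}
and we say that the monopole problem is solved if $\Omega_{\rm M}h^2\le0.12$. In the mechanism of \cite{Perri}, the total number density is $4H^3$ when $H=\MV$, and $Y$ is constant afterwards. This gives $Y=\kappa^{-1/2}(\MV/\Mp)^{3/2}$. With Eqs.~\eqref{eq:masses} and \eqref{eq:OmegaY}, the value $I_{\rm local}$ at the end of the global phase must satisfy
\begin{equation}
\label{eq:Iglobal}
 I_{\rm local}^{\,2-q}\geq2.5\times10^{14}\left(\frac{\mM}{10^{17}~\GeV}\right)^{5/3}.
\end{equation}
For $q=1$, this is the requirement of \cite{Perri} in our conventions. For the decreasing power law adopted there, $I$ is larger still when the monopoles form.

\subsection{Plasma drag and annihilation rate}
\label{sec:rate}

At $T<\MV$, a monopole with velocity $|\bs u|\ll1$ feels a force $-\eta\bs u$ from the plasma. In Appendix~\ref{app:drag} we find
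\begin{equation}
\label{eq:eta}
 \eta=\frac{\tilde g^2\mD^2}{12\pi}L=\frac{11\pi}{18}LT^2,\qquad
 L=\frac13\ln\frac{4T^3}{\pi\mD^2H}\simeq\frac13\ln\frac{I^2\Mp}{T}.
\end{equation}
The Coulomb logarithm $L$ lies between 9 and 21 in our examples. Apart from this logarithm, $I$ cancels in $\eta$. The velocity relaxes at the rate $\gamma=\eta/\MM$, which obeys
\begin{equation}
\label{eq:Md}
 \frac{\gamma}{H}=L\,\frac{\Md}{\MM},\qquad
 \Md\equiv\frac{11\pi}{18}\frac{\Mp}{\kappa}=1.4\times10^{18}~\GeV .
\end{equation}

The separation $\bs r$ of a monopole and an antimonopole evolves as
\begin{equation}
\label{eq:pair}
 \MM\ddot{\bs r}=-\eta\dot{\bs r}-\frac{\tilde g^2}{2\pi r^2}\hat{\bs r},
\end{equation}
up to thermal noise. Two lengths characterize this motion,
\begin{equation}
 r_{\rm in}=\left(\frac{\tilde g^2\MM}{2\pi\eta^2}\right)^{1/3},\qquad
 r_c=\frac{\tilde g^2}{4\pi T}.
\end{equation}
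Inertia is negligible for $r\gg r_{\rm in}$, and the Coulomb energy exceeds $T$ for $r<r_c$. In the overdamped region, $\dot r=-\tilde g^2/(2\pi\eta r^2)$. If $n$ is the number density of each sign of charge, the flux of antimonopoles onto a monopole is $4\pi r^2|\dot r|n=\beta n$, where
\begin{equation}
\label{eq:beta}
 \beta=\frac{2\tilde g^2}{\eta}=\frac{24\pi}{L\mD^2}=\frac{24\pi}{Lc_{\rm D}}\frac{I^2}{T^2}.
\end{equation}
This is Langevin's recombination coefficient \cite{Langevin}. Thermal diffusion multiplies the flux into a sphere of radius $r_{\rm in}$ by $(1-e^{-r_c/r_{\rm in}})^{-1}$ \cite{Debye}, and so does not change it when $r_{\rm in}\ll r_c$. In that case, a pair that reaches $r_{\rm in}$ is too tightly bound to be ionized, and it spirals in (Appendix~\ref{app:bound}). Notice that neither the charge nor the mass of the monopole appears in $\beta$ once it is written in terms of $\mD$.

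As in \cite{ZK,Preskill,LMW}, we describe the monopole gas by
\begin{equation}
\label{eq:boltz}
 \dot n+3Hn=-\xi\beta n^2 .
\end{equation}
The factor $\xi$ accounts for correlations among more than two monopoles, and $\xi=1$ in a dilute gas, $nr_c^3\ll1$. In our examples $nr_c^3\gtrsim1$, so that Eq.~\eqref{eq:boltz} is a mean-field approximation. In the limit $nr_c^3\gg1$ noise is negligible, and the overdamped many-body equations,
\begin{equation}
 \dot{\bs x}_i=\frac{\beta}{8\pi}\sum_{j\neq i}\sigma_i\sigma_j\frac{\bs x_i-\bs x_j}{|\bs x_i-\bs x_j|^3},\qquad\sigma_i=\pm1,
\end{equation}
contain no parameter other than $\beta$. In a self-similar state, $\xi$ is therefore a pure number, independent of $I$. Studies of overdamped annihilating charges support the corresponding $1/t$ decay in three dimensions \cite{IK,GRC,Rutenberg}. We follow the monopole literature in setting $\xi=1$. For another value, the required $I$ below is multiplied by $\xi^{-1/2}$.

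\section{Solution of the monopole problem without a global phase}
\label{sec:solution}

We first treat $I$ as a prescribed function in a radiation-dominated Universe with conserved entropy, as in \cite{Perri}. We relax both assumptions in Section~\ref{sec:scalar}.

\subsection{Relic abundance}

With $Y=2n/s$, Eq.~\eqref{eq:boltz} becomes $d(1/Y)/dt=\beta s/2$. Using $dt=-\Mp\,dT/(\kappa T^3)$, we obtain for an arbitrary history of $I$
\begin{equation}
\label{eq:master}
 \frac1{Y(T)}=\frac1{Y_{\rm i}}+\frac{48\pi\kappa\Mp}{c_{\rm D}}\int_T^{T_{\rm i}}\frac{I^2}{L}\frac{dT'}{T'^2},
\end{equation}
where the subscript ``i'' denotes the initial time. Suppose that $I$ keeps a constant value $I_*$ down to the temperature $\Tcon$, and then returns to unity. At given maximal $I$ and given $\Tcon$, this history maximizes the integral. The integral is dominated by its last e-fold, and the density approaches the attractor
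\begin{equation}
\label{eq:attractor}
 n=\frac{H}{\beta}=\frac{L}{24\pi}\,\mD^2H .
\end{equation}
Dropping the positive term $1/Y_{\rm i}$ and any annihilation after $\Tcon$ can only overestimate the abundance. For $T_{\rm i}\gg\Tcon$ we thus find
\begin{equation}
\label{eq:Y}
 Y\simeq\frac{Lc_{\rm D}}{48\pi\kappa}\frac{\Tcon}{I_*^2\Mp},\qquad
 \Omega_{\rm M}h^2\simeq7.5\times10^{-14}\,\frac{L}{I_*^2}\,\frac{\mM\Tcon}{\GeV^2}.
\end{equation}
The monopole problem is then solved for
\begin{equation}
\label{eq:main}
 I_*\gtrsim3.5\times10^4\left(\frac{L}{20}\right)^{1/2}
 \left(\frac{\mM}{10^{17}~\GeV}\right)^{1/2}\left(\frac{\Tcon}{1~\mathrm{TeV}}\right)^{1/2}.
\end{equation}
This is our main result, to be compared with Eq.~\eqref{eq:Iglobal}.

Two effects are missing from Eq.~\eqref{eq:Y}. The monopole gas may be inhomogeneous and threaded by magnetic fields frozen in the plasma. In addition, pairs that are bound at $\Tcon$, but have not yet annihilated, may be set free when $I$ decreases. We show in Appendix~\ref{app:corr} that each effect raises the abundance by at most a factor of about two in our examples. Doubling $I_*$ compensates for both.

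\subsection{Range of applicability}
\label{sec:range}

The result in Eq.~\eqref{eq:Y} rests on four conditions.

First, the drag must be faster than the expansion, and bound pairs must annihilate within about a Hubble time. By Eqs.~\eqref{eq:Md} and \eqref{eq:delay}, both hold if
\begin{equation}
\label{eq:c1}
 \MM=\mM I_*^q\lesssim\Md ,
\end{equation}
in which case $\gamma/H\gtrsim L$. This condition separates our regime from that of \cite{Perri}. Monopoles are born global if $H>\MV$ at $T=\tilde v$, that is, if $\MM>4\pi\Mp/\kappa\simeq6.5\,\Md$.

Second, we have treated the monopoles as pointlike and left the heavy vectors out of the plasma. This requires $\Tcon\ll\MV$, or
\begin{equation}
\label{eq:c2}
 \MM\gg I_*^2\Tcon/\alpha .
\end{equation}

Third, pairs must be tightly bound when inertia sets in. Since $(r_c/r_{\rm in})^3=T/T_f$, this requires
\begin{equation}
\label{eq:c3}
 \Tcon\gg T_f\equiv2\MM\left(\frac{4\pi}{\tilde g^2}\right)^2\left(\frac{T^2}{\eta}\right)^2
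 \simeq2\times10^{-3}\frac{\MM}{L^2I_*^4}.
\end{equation}
Up to a numerical factor, $T_f$ is the temperature at which capture stops in the standard computation \cite{Preskill}. Weak coupling thus both speeds up the capture and postpones its end. For $I_*\gtrsim10^3$, Eq.~\eqref{eq:c1} implies $T_f\lesssim10~\GeV$.

Fourth, the typical pair must be overdamped, $\epsilon\equiv4\pi nr_{\rm in}^3=\beta n/\gamma\lesssim1$. At constant $I$ and $L$, Eq.~\eqref{eq:boltz} gives
\begin{equation}
 \frac{d\epsilon}{d\ln a}=\epsilon\left(1-\frac{\gamma}{H}\,\epsilon\right).
\end{equation}
If the condition holds initially it is therefore preserved, and $\epsilon$ tends to $H/\gamma\lesssim1/L$. At $T>\MV$, the drag due to the light species is given by Eq.~\eqref{eq:eta} with $T$ replaced by $\MV$ in the logarithm, so that $L$ is of order one at formation and grows afterwards. For the Kibble abundance, $n=H^3$ at $T=\tilde v$, one finds $\epsilon\simeq1.6\,(\MM/\Md)^3/L^2$, and the condition follows from Eq.~\eqref{eq:c1}. If the cores are instead closely packed at formation, $\epsilon$ can reach a few tens. In that case we assume, as the standard computation does implicitly, that the first stage of annihilation brings the gas into the overdamped regime.

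\begin{table}[t]
\centering
\small
\begin{tabular}{cc|ccc|cc}
\hline
$\mM$ [GeV] & $q$ & $I_*$ & $\MM$ [GeV] & $\MV$ [GeV] & $I_{\rm local}$ ($q=1$) & $I_{\rm local}$ (same $q$)\\
\hline
$10^{14}$ & $1$ & $1.0\times10^3$ & $1.0\times10^{17}$ & $2\times10^9$ & $2.5\times10^{9}$ & $2.5\times10^{9}$\\
$5\times10^{14}$ & $1$ & $2.3\times10^3$ & $1.2\times10^{18}$ & $5\times10^9$ & $3.7\times10^{10}$ & $3.7\times10^{10}$\\
$10^{16}$ & $0$ & $1.1\times10^4$ & $10^{16}$ & $2\times10^6$ & $5.5\times10^{12}$ & $2.3\times10^{6}$\\
$10^{17}$ & $0$ & $3.4\times10^4$ & $10^{17}$ & $2\times10^6$ & $2.5\times10^{14}$ & $1.6\times10^{7}$\\
$10^{18}$ & $0$ & $1.1\times10^5$ & $10^{18}$ & $2\times10^6$ & $1.2\times10^{16}$ & $1.1\times10^{8}$\\
$5.5\times10^{19}$ & $-1/3$ & $8.5\times10^5$ & $6\times10^{17}$ & $2\times10^4$ & $9\times10^{18}$ & $1.3\times10^{8}$\\
\hline
\end{tabular}
\caption{Value of $I_*$ that gives $\Omega_{\rm M}h^2=0.12$ in Eq.~\eqref{eq:Y}, for $\Tcon=1~\mathrm{TeV}$ and no entropy production. The masses $\MM$ and $\MV$ refer to the weakly coupled era. The last two columns show the value needed by a global phase, Eq.~\eqref{eq:Iglobal}, for the minimal coupling of \cite{Perri} and for the same $q$ as in the second column. The last row corresponds to $v=\Mp$.}
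\label{tab:main}
\end{table}

Table~\ref{tab:main} lists examples that satisfy Eqs.~\eqref{eq:c1}--\eqref{eq:c3}. We choose $\Tcon=1~\mathrm{TeV}$, so that the couplings have their standard values well before the electroweak crossover and Big Bang Nucleosynthesis (BBN). The first two rows use the Lagrangian and cosmology of \cite{Perri}, and reduce the required $I$ by factors of $2\times10^6$ and $2\times10^7$. With this minimal coupling the monopole mass grows with $I$, and Eqs.~\eqref{eq:main} and \eqref{eq:c1} are compatible only for $\mM\lesssim6\times10^{14}~\GeV$. For $q=0$, the mechanism works up to $\mM\simeq\Md$, which covers the usual range of GUT monopole masses. A slightly negative $q$ extends it to $v=\Mp$. Lowering $q$ would also help the global mechanism, but the last column shows that it would still need an $I$ more than a hundred times larger than ours.

\subsection{A scalar-field realization}
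\label{sec:scalar}

We now generate $I$ from a real scalar $\varphi$, with
\begin{equation}
\label{eq:model}
 I^2=1+\frac{\varphi}{\Lambda}+\frac{\varphi^2}{\Lambda^2},\qquad V(\varphi)=\frac12m^2\varphi^2 .
\end{equation}
Since $I^2\geq3/4$, the theory is never strongly coupled. We take $\Lambda$ near the GUT scale. After the heavy vectors have disappeared from the plasma, we let the field be at rest at $\varphi_{\rm i}$, with $\Lambda\ll\varphi_{\rm i}<\Mp$. Hubble friction then holds $I$ at $I_*\simeq\varphi_{\rm i}/\Lambda$ until $H\sim m$. The forces exerted on $\varphi$ by the plasma and by the monopoles are small (Appendix~\ref{app:back}).

During radiation domination, with $x=mt$,
\begin{equation}
 \frac{\varphi}{\varphi_{\rm i}}=2^{1/4}\,\Gamma(5/4)\,\frac{J_{1/4}(x)}{x^{1/4}}=1-\frac{x^2}{5}+\frac{x^4}{90}-\dots
\end{equation}
We count only the annihilations before $x=1$, when the temperature is $T_1=(m\Mp/2\kappa)^{1/2}$. Until then $I$ has decreased by less than $20\%$, and $\rho_\varphi\lesssim0.53\,(\varphi_{\rm i}/\Mp)^2\rho_{\rm rad}$, so the field does not drive inflation. Since $\beta s\propto I^2t^{-1/2}$, the integral in Eq.~\eqref{eq:master} is proportional to
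\begin{equation}
 \int_0^1\frac{dx}{\sqrt x}\,\frac{\varphi^2}{\varphi_{\rm i}^2}\geq\int_0^1\frac{dx}{\sqrt x}\left(1-\frac{x^2}{5}\right)^2=1.85,
\end{equation}
in place of 2 for constant $I$. The yield at $x=1$ is hence given by Eq.~\eqref{eq:Y} with $\Tcon$ replaced by $1.08\,T_1$.

The field then oscillates, and $I$ relaxes to unity. The asymptotic form of the Bessel function gives
\begin{equation}
 \rho_\varphi=\frac{\sqrt2\,\Gamma(5/4)^2}{\pi}\frac{m^2\varphi_{\rm i}^2}{x^{3/2}},\qquad
 \frac{\rho_\varphi}{s}=0.37\,T_1\frac{\varphi_{\rm i}^2}{\Mp^2},
\end{equation}
where we used $s=m^2\Mp^2x^{-3/2}/T_1$. The scalar eventually dominates and decays to gauge bosons through the linear term in Eq.~\eqref{eq:model}. The width is
\begin{equation}
 \Gamma_\varphi=\frac{m^3}{64\pi\Lambda^2}\sum_{a=1}^3d_a\frac{\alpha_a^2(m)}{\alpha^2}\simeq0.45\,\frac{m^3}{\Lambda^2},
\end{equation}
where $d_a=(1,3,8)$ and the Standard Model couplings $\alpha_a$ are evaluated at the TeV scale. The decay reheats the plasma to $T_{\rm rh}\simeq0.96\,(\Gamma_\varphi\Mp)^{1/2}$, for $g_*=10.75$. In the sudden-decay approximation, it multiplies the entropy by
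\begin{equation}
 \Delta=\frac{4}{3T_{\rm rh}}\frac{\rho_\varphi}{s}=0.49\,\frac{T_1}{T_{\rm rh}}\frac{\varphi_{\rm i}^2}{\Mp^2}.
\end{equation}
The temperature $T_1$ cancels in $Y/\Delta$. The final abundance is Eq.~\eqref{eq:Y} with $\Tcon$ replaced by $2.2\,T_{\rm rh}\Mp^2/\varphi_{\rm i}^2$, that is,
\begin{equation}
\label{eq:OmegaScalar}
 \Omega_{\rm M}h^2\simeq0.045\left(\frac{L}{10}\right)\left(\frac{\mM}{10^{16}~\GeV}\right)
 \left(\frac{T_{\rm rh}}{10~\mathrm{MeV}}\right)\left(\frac{\Lambda}{10^{16}~\GeV}\right)^2
 \left(\frac{\Mp}{2\varphi_{\rm i}}\right)^4 .
\end{equation}
The conditions of Section~\ref{sec:range} must now be imposed at $T_1$.

As a benchmark, we take the minimal coupling $q=1$ and
\begin{equation}
\label{eq:bench}
 \mM=10^{16}~\GeV,\qquad\Lambda=10^{16}~\GeV,\qquad\varphi_{\rm i}=\Mp/2,\qquad m=2~\mathrm{TeV}.
\end{equation}
Then $I_*=122$, $T_1=2.7\times10^{10}~\GeV$ and $L=9.3$. We have $\MM=0.9\,\Md$, $\MV=2\times10^{12}~\GeV$ and $T_f\simeq10^5~\GeV$, so Eqs.~\eqref{eq:c1}--\eqref{eq:c3} hold, the first one narrowly. The reheating temperature is $9~\mathrm{MeV}$, above the BBN limit of a few MeV \cite{KKS,Hannestad}. The result is
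\begin{equation}
 \Omega_{\rm M}h^2\simeq0.04 .
\end{equation}
Even with the two factors of two from Appendix~\ref{app:corr}, the monopoles remain well below the critical density. Heavier monopoles need $q<1$. For example, $\mM=10^{17}~\GeV$, $q=1/3$, $\Lambda=4\times10^{15}~\GeV$ and $m=1.1~\mathrm{TeV}$, with the same $\varphi_{\rm i}$, give $I_*\simeq300$ and $\Omega_{\rm M}h^2\simeq0.07$.

Much of the suppression in Eq.~\eqref{eq:bench} comes from the dilution, $\Delta\simeq4\times10^{11}$, but dilution alone is not enough. With $I=1$, it would leave $\Omega_{\rm M}h^2\simeq40$ for one monopole per Hubble volume at $T=v$. It would leave $\Omega_{\rm M}h^2\sim10^4$ for an initial abundance large enough that capture operates down to $T_f$. A global phase followed by the same dilution would still require $I_{\rm local}\simeq10^5$.

Finally, the flux of unclustered monopoles with speed $u$ is $F=Ys_0u/4\pi$, where $s_0$ is the present entropy density. For Eq.~\eqref{eq:bench} and $u=10^{-3}$, we obtain $F\simeq10^{-16}~\mathrm{cm^{-2}s^{-1}sr^{-1}}$, close to the MACRO limit of $1.4\times10^{-16}$ in the same units \cite{MACRO}. Flux limits, especially for monopoles that cluster or catalyze nucleon decay, can be much stronger than the density criterion used in Table~\ref{tab:main}. Since $F\propto I_*^{-2}$, they call for a correspondingly larger $I_*$, which is possible as long as Eqs.~\eqref{eq:c1} and \eqref{eq:c2} hold.

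\section{Conclusion}
\label{sec:conclusion}

In this work, we have shown that an era of weak gauge coupling can remove GUT monopoles without turning them into global defects. If the monopole mass during that era is below about $10^{18}~\GeV$, plasma drag and Coulomb attraction drive the density to $n\simeq L\mD^2H/24\pi$. Without entropy production, the coupling must be reduced by a factor between $10^3$ and $10^6$, depending on the mass, whereas the mechanism of \cite{Perri} needs between $10^9$ and $10^{19}$. A single scalar with GUT-suppressed couplings and a sub-Planckian displacement provides such an era. With its entropy release, a factor of about $10^2$ is enough for $10^{16}~\GeV$ monopoles.

The mechanism has limits. With the minimal coupling it reaches only $\mM\simeq6\times10^{14}~\GeV$ for $\Tcon=1~\mathrm{TeV}$, or about $10^{16}~\GeV$ in the scalar model. Heavier monopoles require the Higgs kinetic term to depend on $I$. We have not computed the correlation factor $\xi$, nor included the color and weak magnetic fields of a GUT monopole. The force and drag due to these fields scale with $I$ like the abelian ones, but they will change the numerical coefficients. In the scalar model, we have not addressed the radiative stability of the potential or the origin of the baryon asymmetry at low reheating temperature. Fixing the coefficients by a many-body simulation would be worthwhile, because the predicted flux is within reach of direct searches.

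\appendix

\section{Drag force on a monopole in a relativistic plasma}
\label{app:drag}

The scaling $\eta\propto T^2$ and the presence of a Coulomb logarithm are well known \cite{Preskill,MV,VS}. In this appendix, we derive the coefficient and the frequency-dependent cutoff, which we also need for bound pairs.

A massless particle that passes a monopole at impact parameter $b$ is deflected by an angle of order $1/(bT)$. Linear response therefore applies at wavenumbers $k\ll T$, even though the product of the charges is not small. For species with charges $Q_i$ and isotropic distributions $f_i(p)$, the linearized Vlasov equation gives the electric current
\begin{equation}
 \bs j_{\rm el}=\mD^2\left\langle\frac{\hat{\bs p}\,(\hat{\bs p}\cdot\bs E)}{-i\omega+i\bs k\cdot\hat{\bs p}+0^+}\right\rangle_{\hat{\bs p}},\qquad
 \mD^2=-\sum_iQ_i^2\int\frac{d^3p}{(2\pi)^3}f_i'(p).
\end{equation}
For $\omega\ll k$, the angular average gives the transverse conductivity $\sigma=\pi\mD^2/4k$ \cite{Weldon}. In the presence of a magnetic current $\bs j$, the transverse Maxwell equations are $i\bs k\times\bs E=i\omega\bs B-\bs j$ and $i\bs k\times\bs B=(\sigma-i\omega)\bs E$. Hence
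\begin{equation}
 \bs B_\perp=-\frac{\sigma-i\omega}{k^2-\omega^2-i\omega\sigma}\,\bs j_\perp .
\end{equation}
For $\omega\ll k$, the real part of the fraction is $\Gamma_k/(\Gamma_k^2+\omega^2)$, where
\begin{equation}
 \Gamma_k=\frac{k^2}{\sigma}=\frac{4k^3}{\pi\mD^2}
\end{equation}
is the relaxation rate of the magnetic field. The dissipated power, $P=-\int d^3x\,\bs j\cdot\bs B_\perp$, is then
\begin{equation}
\label{eq:P}
 P=\int\frac{d^3k}{(2\pi)^3}\,|\bs j_\perp(\bs k)|^2\frac{\Gamma_k}{\Gamma_k^2+\omega^2}.
\end{equation}
For a point monopole, $|\bs j_\perp|^2$ averages over directions to $2\tilde g^2u^2/3$. Writing $P=\eta u^2$, we get
\begin{equation}
\label{eq:Lomega}
 \eta(\omega)=\frac{\tilde g^2\mD^2}{12\pi}L(\omega),\qquad
 L(\omega)=\int_0^T\frac{dk}{k}\frac{\Gamma_k^2}{\Gamma_k^2+\omega^2}\simeq\frac13\ln\frac{4T^3}{\pi\mD^2\omega}.
\end{equation}
Here $\omega$ is the rate at which the current changes. On the attractor, a monopole covers the mean separation in a Hubble time, so $\omega\sim H$ near the infrared cutoff. This gives Eq.~\eqref{eq:eta}.

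As a check, a particle of charge $Q_i$ transfers the momentum $Q_i\tilde g/(2\pi b)$ to the monopole. Summing over collisions, with $f_i(1\pm f_i)=-Tf_i'$, gives $d\langle p^2\rangle/dt=\tilde g^2T\mD^2L/2\pi$. The Einstein relation $d\langle p^2\rangle/dt=6\eta T$ then reproduces the coefficient in Eq.~\eqref{eq:Lomega}.

We add two remarks. First, magnetic modes with $k<k_H$, where $\Gamma_{k_H}=H$, are frozen in the plasma. Equation~\eqref{eq:attractor} implies $n=L\,k_H^3/6\pi^2$, so there are $L$ monopoles for each frozen wavevector. For large $L$, the field between neighbors therefore has time to relax to the Coulomb form used in Eq.~\eqref{eq:pair}. Second, a species whose mean free path $\ell$ is shorter than $1/k_H$ contributes $\ln(T\ell)$ in place of $L$. This applies to the Higgs boson and to the fermions with large Yukawa couplings. It reduces $\eta$ by a factor of order one, which lowers the abundance and tightens Eq.~\eqref{eq:c1} in the same proportion.

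\section{Inhomogeneities and bound pairs}
\label{app:corr}

\subsection{Charge fluctuations and frozen magnetic fields}

Let $n_\pm(t,\bs x)$ be smooth coarse-grained densities in a periodic comoving box. The local form of Eq.~\eqref{eq:boltz} is
\begin{equation}
 \partial_tn_\pm+3Hn_\pm+\nabla\cdot(n_\pm\bs u_\pm)=\frac{T}{\eta}\nabla^2n_\pm-\xi\beta n_+n_-,\qquad
 \bs u_\pm=\pm\frac{\tilde g}{\eta}\bs B,
\end{equation}
with physical gradients. About the magnetic field, we assume only Gauss's law, $\nabla\cdot\bs B=\tilde g(n_+-n_-)$. Its transverse part is arbitrary. It follows that $\nabla\cdot\bs u_\pm=\beta(n_\pm-n_\mp)/2$, and $y_\pm=n_\pm/s$ obey
\begin{equation}
\label{eq:ypm}
 \partial_ty_\pm+\bs u_\pm\cdot\nabla y_\pm-\frac T\eta\nabla^2y_\pm
 =-\beta s\,y_\pm\left[\tfrac12(y_\pm-y_\mp)+\xi y_\mp\right].
\end{equation}
We apply the maximum principle, as is done for mean-field vortex densities \cite{LZ,SV}. Let $\bar y(t)$ be the maximum of $y_\pm$ over space and over both signs. Where it is attained, the gradient vanishes, the Laplacian is nonpositive, and the other species has density $z\bar y$ with $0\le z\le1$. The bracket in Eq.~\eqref{eq:ypm} equals $\bar y\,[(1-z)/2+\xi z]$, which is at least $\bar y\min(\xi,1/2)$. Therefore $d\bar y/dt\le-\min(\xi,1/2)\,\beta s\,\bar y^2$, and
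\begin{equation}
 Y\le2\bar y\le\max\left(2,\frac1\xi\right)\left(\frac12\int\beta s\,dt\right)^{-1}.
\end{equation}
The last factor is the yield in Eq.~\eqref{eq:Y}. Within this mean-field description, and for $\xi\geq1/2$, inhomogeneities and frozen fields can raise the yield by at most a factor of two.

\subsection{Lifetime of a bound pair}
\label{app:bound}

Inside $r_{\rm in}$, a pair follows a slowly decaying Kepler orbit, whose frequency $\omega$ starts near $\gamma$. Its magnetic current satisfies $|\bs j_\perp|^2=\tilde g^2|\dot{\bs r}_\perp|^2\cos^2(\bs k\cdot\bs r/2)$. The last factor averages to $1/2$ for $kr\gg1$, which corresponds to two independent monopoles. It tends to $1$ for $kr\ll1$, because opposite charges moving in opposite directions carry parallel currents. By Eq.~\eqref{eq:P}, the pair thus dissipates at least as much as two independent monopoles with drag coefficient $\eta(\omega)$, to logarithmic accuracy.

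By the virial theorem, the mean kinetic energy equals the binding energy $E_b$. Using Eq.~\eqref{eq:Md}, we get
\begin{equation}
 \frac{d\ln E_b}{dt}\geq\frac{2\eta(\omega)}{\MM}=2H\frac{\Md}{\MM}L(\omega).
\end{equation}
Kepler's law gives $\omega\propto E_b^{3/2}$, while $dL(\omega)=-\frac13\,d\ln\omega$. Hence
\begin{equation}
 \frac{d\ln L(\omega)}{d\ln a}\le-\frac{\Md}{\MM}.
\end{equation}
The orbit reaches $\omega=\mD$, where $L(\omega)\simeq L_{\rm D}\equiv\ln(T/\mD)$, in at most $(\MM/\Md)\ln(L/L_{\rm D})$ e-folds. At this point $r\MV\sim(\MV/\mD)^{2/3}\gg1$, so the monopoles are still pointlike.

For $\omega\gtrsim\mD$, the plasma is transparent and the pair radiates. A circular orbit is the slowest to decay. For it, $E_b=\MM\omega^2r^2/4$, and the Larmor power $\tilde g^2\omega^4r^2/6\pi$ gives
\begin{equation}
 \frac{d\ln\omega}{d\ln a}=\frac{\tilde g^2\omega^2}{\pi\MM H}=12\,\frac{\Md}{\MM}\frac{\omega^2}{\mD^2}.
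\end{equation}
The cores then meet within a further $\MM/(24\Md)$ e-folds. The total delay between capture and annihilation is
\begin{equation}
\label{eq:delay}
 \Delta N\lesssim\frac{\MM}{\Md}\left(\ln\frac{L}{L_{\rm D}}+\frac1{24}\right).
\end{equation}
Every monopole present at $\Tcon$, whether bound or free, was free $\Delta N$ e-folds earlier. Since $Y\propto1/a$ on the attractor, bound pairs raise Eq.~\eqref{eq:Y} by at most $e^{\Delta N}$. This factor is $1.9$ for the second row of Table~\ref{tab:main}, smaller for the other rows, and $1.7$ for the benchmark in Eq.~\eqref{eq:bench}.

\section{Backreaction on the scalar field}
\label{app:back}

In this appendix, we estimate the effects neglected in Section~\ref{sec:scalar}, for the benchmark in Eq.~\eqref{eq:bench}.

The free energy of the plasma contains a term $c_Te^2T^4/I^2$, with $c_T$ of order one, which pushes the field toward weak coupling \cite{BHLR}. At $x=1$, the ratio of this force to $m^2\varphi$ is
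\begin{equation}
 \frac{c_Te^2}{2\kappa^2I_*^2}\frac{\Mp^2}{\varphi_{\rm i}^2}\sim10^{-6}\text{--}10^{-5}.
\end{equation}
The same term forms a barrier near $\varphi=0$. Its height is about $5\%$ of $\rho_\varphi$ at the first crossing, and the ratio decreases afterwards, so the field is not trapped. The decoupling of the heavy vectors at $T\sim\MV\gg T_1$ can displace the field appreciably, which is why we define $\varphi_{\rm i}$ after that epoch.

Thermal dissipation damps the oscillations at a rate of at most about $T^3/\Lambda^2$ \cite{Bodeker}, which is $2\times10^{-4}H$ at $T_1$ and less important later. The function $I$ changes fastest near $\varphi=0$, at a rate of order $mI_*\simeq2\times10^5~\GeV$. This is far below the plasma frequency, which is of order $10^8~\GeV$ or more at $T_1$. The propagating gauge modes therefore evolve adiabatically.

Finally, the monopoles carry a fraction $4Y\MM/3T\simeq3\times10^{-7}$ of the energy density at $T_1$, so they affect neither the expansion nor the motion of $\varphi$. The force between two monopoles due to scalar exchange, relative to the Coulomb force, is $(\partial_\varphi\MM/\tilde g)^2\simeq3\times10^{-7}$, and gravity is weaker still.

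\end{document}
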